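# A Short Proof of the Throughput Laws for Covert Wireless Communication with Artificial Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covert communication lets a transmitter (Alice) reach a receiver (Bob) while an adversary (Warden Willie) cannot tell that she has transmitted. Soltani, Goeckel, Towsley, Bash, and Guha studied it in the presence of friendly jammers forming a Poisson process of density $m$. With path-loss exponent $\gamma$ and $n$ channel uses, they found a throughput of order $\min\{n,m^{\gamma/2}\sqrt n\}$ bits against one warden. Against $N$ collaborating wardens, the second term is divided by $N^\gamma$ if $\gamma>2$ and by $N^2\log^2N$ if $\gamma=2$. We give a short, self-contained proof of these laws and their converses. Achievability follows from two tail bounds and one summation lemma, with no relation between $N$ and $m$. The single-warden converse rests on the triangle inequality and holds for every $\gamma>0$ and every choice of active jammers. An appendix adds the multiple-warden converse for $\gamma=2$, which the original paper left open.

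## I. Introduction

Encryption protects what a message says, but an observer can often do harm merely by learning that a message was sent. Covert communication aims to deny him that knowledge. On additive white Gaussian noise channels it obeys the square root law of Bash, Goeckel, and Towsley [1]: in $n$ channel uses, Alice can send order $\sqrt n$ bits, and no more, while Bob decodes reliably and Willie does little better than guess. Sharp constants were found in [2], [3], and a jammer whose power Willie does not know can raise the throughput to order $n$ [4].

Soltani et al. [5], [6] asked what is gained from jammers whose powers and positions Willie does know. They switch on the friendly node nearest to each warden and obtain the laws quoted in the abstract. Later work treats Poisson fields of interferers [7], ad hoc networks [8], and the exact constant for a link with known residual noise [9]. Those models are different, and the only proofs of these laws that we know are the original ones. The proof in [6] conditions on a series of guard regions, computes moments of the interference, evaluates an $nN$-dimensional relative entropy, and applies a law of large numbers. Twelve appendices support it.

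This paper gives a shorter proof of Theorems 1.1, 1.2, 2.1, and 2.2 of [6]. For fixed locations, only two numbers matter: the wardens' combined gain $G$ and Bob's noise power $\sigma_{\rm b}^2$. Three observations then do most of the work.

1. A warden's jammer sits at the warden's position plus an independent offset, so its probability density is at most one. As a result, the same first-moment estimate bounds both $G$ and $\sigma_{\rm b}^2$, without guard regions.
2. With one warden, the converse needs only the *ratio* of Willie's noise to Bob's. The triangle inequality bounds this ratio one jammer at a time.
3. One Cauchy–Schwarz step replaces Fano's inequality and bounds Willie's error directly by Bob's.

Several ingredients are borrowed. The Gaussian codebook, its two standard estimates, and the energy detector come from [1]. The jamming strategy and the use of the wardens nearest to Alice and Bob come from [6]. Merging the wardens is maximal-ratio combining [10]. The Cauchy–Schwarz step is the order-two case of Arimoto's converse [11], [12]. Lemma 1 is a form of the classical lemmas on adding weak-type functions [13], [14], and the displacement and scaling arguments are standard in stochastic geometry [15]. We prove what we need from these sources.

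Section II sets up the model. Section III treats one warden and Section IV treats several. Section V discusses the assumptions, and Section VI concludes.

## II. System Model, Definitions, and Metrics

### A. System Model

The model is that of [6]. Alice and Bob occupy points $A$ and $B$ of a closed unit square, with $|A-B|=1$. The wardens $W_1,\dots,W_N$ are independent and uniform on the square. Independently of them, the friendly nodes form a Poisson process $\Phi$ of density $m$ on the plane. All locations are known to everyone, and $m$ and $N$ may depend on $n$.

A *strategy* uses the locations to choose the friendly nodes that are on. These emit Gaussian noise of power $P_{\rm f}$ whether or not Alice transmits. Let $F_k$ be the friendly node nearest to $W_k$, and let $r_k=|F_k-W_k|$. The *nearest-node strategy* turns on exactly $F_1,\dots,F_N$, which need not be distinct.

If Alice sends $X\in\mathbb R^n$, Bob receives $X$ and warden $k$ receives $|W_k-A|^{-\gamma/2}X$, in white Gaussian noise of respective powers

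$$
\sigma_{\rm b}^2=\sigma_{{\rm b},0}^2+P_{\rm f}\sum_{F\text{ on}}|F-B|^{-\gamma},\qquad
\sigma_k^2=\sigma_{k,0}^2+P_{\rm f}\sum_{F\text{ on}}|F-W_k|^{-\gamma}. \tag{1}
$$

The background powers are positive constants with $\sigma_{k,0}^2\le\sigma_0^2$. We consider strategies for which the sums are finite. As in [6], where their covariance matrix is diagonal, the noises at different wardens are independent given the locations.

### B. Definitions

A *code* maps a uniform $L$-bit message and an independent secret key to $X$. Bob knows the key and the wardens do not. In the converses the code is arbitrary: it may be randomized and may depend on the locations.

The wardens jointly test $H_0$ (Alice is silent) against $H_1$ (she transmits). Their false-alarm and missed-detection probabilities are $\mathbb P_{\rm FA}$ and $\mathbb P_{\rm MD}$, and $\mathbb P_{\rm e}^{(\rm w)}=(\mathbb P_{\rm FA}+\mathbb P_{\rm MD})/2$. Bob's decoding error probability is $\mathbb P_{\rm e}^{(\rm b)}$. Unless stated otherwise, all are averaged over the locations.

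**Definition 1 (Achievability).** A strategy *achieves* $b=b(n,m,N)$ if for all $\epsilon,\zeta>0$ there is $c>0$, independent of $n,m,N$, with the following property. Some code carries at least $\lfloor cb\rfloor$ bits, has $\mathbb P_{\rm e}^{(\rm b)}\le\zeta$, and forces $\mathbb P_{\rm e}^{(\rm w)}\ge\frac12-\epsilon$ for every detector.

**Definition 2 (Converse).** Message lengths $L=L(n)$ are *excluded* if the wardens have a detector for which every $L$-bit code satisfies

$$
\mathbb P_{\rm FA}+\mathbb P_{\rm MD}\le \mathbb P_{\rm e}^{(\rm b)}+e^{-L/6}+o(1)\qquad(n\to\infty). \tag{2}
$$

When $L\to\infty$, this gives the alternative stated in [6]: either the wardens' error tends to zero or Bob's does not.

For a random $U\ge0$, write $U=\mathcal O_{\rm p}(a)$ if for each $\delta>0$ there is a $K$, independent of $n,m,N$, with $\mathbb P(U>Ka)\le\delta$. Such bounds can be added, multiplied, and raised to fixed positive powers. This uses only the union bound and requires no independence.

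### C. Metrics

Fix the locations and divide the samples of warden $k$ by $\sigma_k$. At time $i$ the wardens then hold $X_ih$ plus a standard Gaussian vector, where $h_k=|W_k-A|^{-\gamma/2}/\sigma_k$. Rotate $h$ onto the first axis. The other coordinates become pure noise, independent of everything else. The wardens are therefore equivalent to one observer of

$$
V=\sqrt G\,X+Z,\qquad Z\sim\mathcal N(0,I_n),\qquad G=\sum_k\frac1{|W_k-A|^\gamma\sigma_k^2}. \tag{3}
$$

Now let the locations be random. Since $\Phi$ is translation invariant, each offset $F_k-W_k$ is independent of the wardens' locations, and $\mathbb P(r_k>t)=e^{-\pi mt^2}$. Hence $\mathbb E r_k^2=1/(\pi m)$, $r_k=\mathcal O_{\rm p}(m^{-1/2})$, and $1/r_k=\mathcal O_{\rm p}(m^{1/2})$.

A warden falls in any given disk with probability at most its area. Conditioning on the offset therefore gives, for every point $z$ and every $t>0$,

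$$
\mathbb P\Big(\frac{r_k}{|W_k-A|}>t\Big)\le\frac{\pi\,\mathbb E r_k^2}{t^2}=\frac1{mt^2},\qquad
\mathbb P\Big(\frac1{|F_k-z|}>t\Big)\le\frac\pi{t^2}. \tag{4}
$$

## III. Single Warden Scenario

The following theorem covers Theorems 1.1 and 1.2 of [6]. Each half of its proof starts with an estimate on the locations and uses nothing else about them. Section IV will only have to replace these two estimates.

**Theorem 1.** *Let $N=1$, $m>0$, and $\gamma>0$. The nearest-node strategy achieves $\min\{n,m^{\gamma/2}\sqrt n\}$. Conversely, under every strategy, $L=\omega\big((1+m^{\gamma/2})\sqrt n\big)$ is excluded.*

If $m$ is bounded away from zero, the last condition is $L=\omega(m^{\gamma/2}\sqrt n)$. If $m\to0$, the added $1$ is necessary (Section V-A).

**Proof.** *(Achievability)*

By (1) and (3), $G\le P_{\rm f}^{-1}(r_1/|W_1-A|)^\gamma$ and $\sigma_{\rm b}^2=\sigma_{{\rm b},0}^2+P_{\rm f}|F_1-B|^{-\gamma}$. So (4) gives

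$$
G=\mathcal O_{\rm p}(g),\qquad \sigma_{\rm b}^2=\mathcal O_{\rm p}(s), \tag{5}
$$

with $g=m^{-\gamma/2}$ and $s=1$. We show that (5), for any deterministic $g$ and $s$, implies that $\min\{n,\sqrt n/(gs)\}$ is achieved.

**Construction:** Fix $0<\delta<1$. Choose $K\ge1$ so that each of $G\le Kg$ and $\sigma_{\rm b}^2\le Ks$ fails with probability at most $\delta$. Put

$$
\rho=\min\Big\{1,\frac{\delta}{K^2gs\sqrt n}\Big\},\qquad P_{\rm a}=2Ks\rho,\qquad L=\Big\lfloor\frac{n\rho}{2\log_2(2/\delta)}\Big\rfloor. \tag{6}
$$

The key is a codebook of $2^L$ words with independent $\mathcal N(0,P_{\rm a})$ entries. Bob decodes to the nearest codeword.

**Analysis:** *(Covertness)* Given the locations, the entries of $V$ are independent $\mathcal N(0,1)$ under $H_0$ and independent $\mathcal N(0,1+P_{\rm a}G)$ under $H_1$. The relative entropy of the second law from the first is

$$
D=\tfrac n2\big(P_{\rm a}G-\ln(1+P_{\rm a}G)\big)\le \tfrac n4(P_{\rm a}G)^2 .
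$$

By Pinsker's inequality, the two errors of any test sum to at least $1-\sqrt{D/2}$. If $G\le Kg$, then $\sqrt nP_{\rm a}G\le2\delta$, so this sum is at least $1-\delta$. Averaging over the locations gives $\mathbb P_{\rm e}^{(\rm w)}\ge\frac12-\delta$.

*(Reliability)* Given the locations and the codebook, Bob prefers a wrong word $X'$ to $X$ with probability at most $\exp(-\|X-X'\|^2/8\sigma_{\rm b}^2)$. The mean of this bound over the codebook is $(1+P_{\rm a}/2\sigma_{\rm b}^2)^{-n/2}$. Suppose $\sigma_{\rm b}^2\le Ks$. Since $1+\rho\ge2^\rho$ on $[0,1]$, the union bound limits his error to

$$
2^L(1+\rho)^{-n/2}\le2^{L-n\rho/2}\le\delta^L .
$$

No error is possible when $L=0$, so in all cases $\mathbb P_{\rm e}^{(\rm b)}\le2\delta$.

*(Number of Covert Bits)* We have $n\rho\ge(\delta/K^2)\min\{n,\sqrt n/(gs)\}$. Taking $\delta\le\min\{\epsilon,\zeta/2\}$ in (6) meets Definition 1.

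*(Converse)*

Every friendly node $F$ is at distance at least $r_1$ from Willie, so

$$
|F-B|\le|F-W_1|+\sqrt2\le(1+\sqrt2/r_1)\,|F-W_1| .
$$

Compare the two sums in (1) term by term. Whichever nodes are on,

$$
\sigma_1^2/\sigma_{\rm b}^2\le\sigma_0^2/\sigma_{{\rm b},0}^2+(1+\sqrt2/r_1)^\gamma .
$$

Since $1/G=|W_1-A|^\gamma\sigma_1^2\le2^{\gamma/2}\sigma_1^2$, we obtain

$$
\frac1{G\sigma_{\rm b}^2}=\mathcal O_{\rm p}(u), \tag{7}
$$

with $u=1+m^{\gamma/2}$. We show that (7), for any deterministic $u$, excludes $L=\omega(u\sqrt n)$.

Condition on the locations until the last step. Let $\mathcal E$ be the event, under $H_1$, that Alice's codeword has low energy: $\|X\|^2<L\sigma_{\rm b}^2/3$. Willie detects the other codewords, and Bob can rarely decode these.

*(Detection)* Put $\lambda=LG\sigma_{\rm b}^2/(6\sqrt n)$. Willie declares $H_1$ when $\|V\|^2>n+\lambda\sqrt n$. Given $X$, this statistic has mean $n+q$ and variance $2n+4q$, where $q=G\|X\|^2$.

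Chebyshev's inequality with $q=0$ gives $\mathbb P_{\rm FA}\le2/\lambda^2$. Outside $\mathcal E$ we have $q\ge2\lambda\sqrt n$, so a miss has probability at most

$$
\frac{2n+4q}{(q/2)^2}\le\frac2{\lambda^2}+\frac8\lambda .
$$

Using the trivial bound $2$ when $\lambda<1$, we get

$$
\mathbb P_{\rm FA}+\mathbb P_{\rm MD}\le\mathbb P(\mathcal E)+\min\{2,12/\lambda\}. \tag{8}
$$

*(Decoding)* Let $\mathcal C$ be the event that Bob decodes correctly. Let $\mathbb Q$ be the law under which the message, key, and $X$ are generated as before, but Bob's observation $Y$ is noise alone. Under $\mathbb Q$ his output is independent of the message, so $\mathbb Q(\mathcal C)\le2^{-L}$.

The likelihood ratio of the true law to $\mathbb Q$ is $\ell=\exp\big((\langle X,Y\rangle-\frac12\|X\|^2)/\sigma_{\rm b}^2\big)$, and $\mathbb E_{\mathbb Q}[\ell^2\mid X]=\exp(\|X\|^2/\sigma_{\rm b}^2)$. By the Cauchy–Schwarz inequality and $\ln2>2/3$,

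$$
\mathbb P(\mathcal E\cap\mathcal C)=\mathbb E_{\mathbb Q}[\ell\,\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal C}]\le\big(e^{L/3}\,2^{-L}\big)^{1/2}\le e^{-L/6}.
$$

Hence

$$
\mathbb P(\mathcal E)\le\mathbb P_{\rm e}^{(\rm b)}+e^{-L/6}. \tag{9}
$$

Substitute (9) into (8) and average over the locations. By (7), $1/\lambda=\mathcal O_{\rm p}(u\sqrt n/L)$, which tends to zero in probability. The bounded variable $\min\{2,12/\lambda\}$ therefore has mean $o(1)$, and (2) follows. ∎

## IV. Multiple Collaborating Wardens Scenario

Throughout this section the nearest-node strategy is used, $\gamma\ge2$, and

$$
\Lambda=\begin{cases}N^{\gamma/2},&\gamma>2,\\ N\ln(eN),&\gamma=2.\end{cases}
$$

The following theorem covers Theorems 2.1 and 2.2 of [6], which assume $m\to\infty$ and $N=o(m/\log m)$.

**Theorem 2.** *For all $N\ge1$ and $m>0$, the nearest-node strategy achieves $\min\{n,m^{\gamma/2}\sqrt n/\Lambda^2\}$. Conversely, if $\gamma>2$ and $N=\mathcal O(m)$, then $L=\omega(m^{\gamma/2}\sqrt n/N^\gamma)$ is excluded under this strategy.*

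We need one estimate for sums whose terms may be arbitrarily dependent.

**Lemma 1.** *Let $U_1,U_2,\ldots\ge0$ satisfy $\sum_k\mathbb P(U_k>t)\le aN/t^2$ for all $t>0$. If $\gamma=2$, suppose also that there are at most $N$ terms. Then $\sum_kU_k^\gamma=\mathcal O_{\rm p}(a^{\gamma/2}\Lambda)$.*

**Proof.** By rescaling, assume $a=1$. Let $y=K\Lambda$ with $K\ge1$. If $\sum_kU_k^\gamma>y$, then $\sum_k\min\{1,U_k^\gamma/y\}\ge1$. Markov's inequality gives

$$
\mathbb P\Big(\sum_kU_k^\gamma>y\Big)\le\sum_k\mathbb E\min\{1,U_k^\gamma/y\}=\int_0^1\sum_k\mathbb P(U_k^\gamma>yv)\,dv .
$$

For $\gamma>2$, the integrand is at most $N(yv)^{-2/\gamma}$, so the integral is at most $\frac\gamma{\gamma-2}K^{-2/\gamma}$. For $\gamma=2$, the integrand is at most $N\min\{1,1/(yv)\}$, so the integral is at most $N(1+\ln y)/y\le(2+\ln K)/K$. Both bounds tend to zero as $K\to\infty$. ∎

**Proof of Theorem 2.** *(Achievability)*

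**Construction:** Use the code of Theorem 1.

**Analysis:** Keep only the jammer $F_k$ in $\sigma_k^2$, and count every $F_k$ in $\sigma_{\rm b}^2$, repeated or not. This gives

$$
G\le\frac1{P_{\rm f}}\sum_k\Big(\frac{r_k}{|W_k-A|}\Big)^\gamma,\qquad
\sigma_{\rm b}^2\le\sigma_{{\rm b},0}^2+P_{\rm f}\sum_k\Big(\frac1{|F_k-B|}\Big)^\gamma .
$$

By (4), Lemma 1 applies to the first sum with $a=1/m$ and to the second with $a=\pi$. Thus (5) holds with $g=m^{-\gamma/2}\Lambda$ and $s=\Lambda$, and $\sqrt n/(gs)=m^{\gamma/2}\sqrt n/\Lambda^2$.

*(Converse)*

Let $z$ lie in the square and let $0\le t\le\sqrt2$. Shrinking the square toward $z$ by the factor $t/\sqrt2$ gives a subset of area $t^2/2$ within distance $t$ of $z$. Hence

$$
\mathbb P(|W_k-z|\le t)\ge t^2/2 . \tag{10}
$$

It follows that $\mathbb P(\min_k|W_k-z|>t)\le e^{-Nt^2/2}$. So if $W_i$ is the warden nearest to Alice and $W_j$ the one nearest to Bob, both $|W_i-A|$ and $|W_j-B|$ are $\mathcal O_{\rm p}(N^{-1/2})$. The indices $i,j$ do not depend on $\Phi$. Seen from either warden, $\Phi$ is therefore still Poisson with density $m$.

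By scaling, $\sum_{F\in\Phi}|F-W_i|^{-\gamma}$ has the law of $m^{\gamma/2}I$, where $I$ is the sum of $|F|^{-\gamma}$ over a Poisson process of density one. The variable $I$ is almost surely finite: the unit disk contributes finitely many finite terms, and the rest has mean $2\pi/(\gamma-2)$. Since $1\le N=\mathcal O(m)$ keeps $m$ bounded away from zero, $\sigma_i^2=\mathcal O_{\rm p}(m^{\gamma/2})$. Therefore

$$
1/G\le|W_i-A|^\gamma\sigma_i^2=\mathcal O_{\rm p}\big((m/N)^{\gamma/2}\big).
$$

The node $F_j$ is on, and $r_j=\mathcal O_{\rm p}(m^{-1/2})=\mathcal O_{\rm p}(N^{-1/2})$. Therefore

$$
1/\sigma_{\rm b}^2\le(|W_j-B|+r_j)^\gamma/P_{\rm f}=\mathcal O_{\rm p}(N^{-\gamma/2}).
$$

Multiplying gives (7) with $u=m^{\gamma/2}/N^\gamma$. ∎

This completes the proof of the four theorems of [6]. That paper leaves the converse for $\gamma=2$ as future work. The next result supplies it and is proved in the Appendix; nothing above depends on it.

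**Theorem 3.** *If $\gamma=2$ and $N\ln(eN)=\mathcal O(m)$, then $L=\omega\big(m\sqrt n/(N^2\ln^2(eN))\big)$ is excluded under the nearest-node strategy.*

Its hypothesis holds whenever $m\to\infty$ and $N=o(m/\log m)$.

## V. Discussion

### A. Assumptions on $m$ and $L$

With one warden and all friendly nodes off, (5) holds with $g=s=1$. Order $\sqrt n$ bits can thus be sent whatever $m$ is. A converse at $\omega(m^{\gamma/2}\sqrt n)$ must therefore assume that $m$ is bounded away from zero.

The term $e^{-L/6}$ in (2) matters only when $L$ does not tend to infinity. This case cannot occur in Theorem 1. In [6], the multiple-warden proof sets it aside by assuming $m^{\gamma/2}\sqrt n/N^\gamma\to\infty$.

Some such term is unavoidable. For $L=1$, Alice can signal one message by silence and the other by a very strong codeword. Bob then decodes reliably, yet $\mathbb P_{\rm FA}+\mathbb P_{\rm MD}\ge\frac12$. Even for bounded $L\ge1$, however, (2) prevents $\epsilon$ and $\zeta$ from both being arbitrarily small.

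### B. Assumption of a Fixed Transmit Power

As in [6], the power and rate in (6) do not depend on the locations, and the constant $c$ depends on both $\epsilon$ and $\zeta$. The dependence on $\zeta$ disappears if Alice uses $P_{\rm a}=2\rho\sigma_{\rm b}^2$ instead. Bob's error is then at most $\delta^L$ for every placement of the nodes. Also, $\sqrt nP_{\rm a}G\le2\delta$ whenever $G\le Kg$ and $\sigma_{\rm b}^2\le Ks$, so $\mathbb P_{\rm e}^{(\rm w)}\ge\frac12-\frac32\delta$. The same orders are thus achieved with $c$ depending only on $\epsilon$, and with Bob's error tending to zero as $L\to\infty$.

### C. Assumption of Uniformly Placed Wardens

Theorem 2.3 of [6] takes $\gamma>2$ and lets the wardens form a Poisson process on the whole plane. Call its density $N$, and assume it is bounded away from zero.

Integrating over a warden's position as in (4), the expected number of wardens with $r_k/|W_k-A|>t$ is $N/(mt^2)$. The expected number with $1/|F_k-B|>t$ is $\pi N/t^2$. These are the hypotheses of Lemma 1, so (5) holds as before. In particular, $h$ is almost surely square-summable, and the rotation leading to (3) becomes a change of orthonormal basis of $\ell^2$.

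The distance from a fixed point to the nearest warden has tail $e^{-\pi Nt^2}$, so the converse is also unchanged. Theorem 2 therefore holds in this model for $\gamma>2$.

## VI. Conclusion

The throughput laws of [6] reduce to the orders of magnitude of $G$ and $\sigma_{\rm b}^2$. Upper bounds on both come from (4) and Lemma 1. A lower bound on their product comes from the triangle inequality for one warden, and from the wardens nearest to Alice and Bob for several. We have not addressed the multiple-warden converse for other jamming strategies, or wardens who exploit correlation between the jamming signals they receive.

## Appendix

### Proof of Theorem 3

Here $\Lambda=N\ln(eN)=\mathcal O(m)$. It suffices to prove $1/G=\mathcal O_{\rm p}(m/\Lambda)$ and $1/\sigma_{\rm b}^2=\mathcal O_{\rm p}(1/\Lambda)$, since these give (7) with $u=m/\Lambda^2$. Both follow from one lower bound.

**Lemma 2.** *Let $z$ lie in the square, and put $w_k=(|W_k-z|^2+1/N)^{-1}$. Let $\xi_k>0$ be $\mathcal O_{\rm p}(1)$ conditionally on $W_k$, uniformly in $k$ and $W_k$. Then $\big(\sum_kw_k/\xi_k\big)^{-1}=\mathcal O_{\rm p}(1/\Lambda)$.*

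**Proof.** Fix $\delta>0$, and choose $K$ with $\mathbb P(\xi_k>K\mid W_k)\le\delta$. By (10), $|W_k-z|^2$ is stochastically dominated by a uniform variable on $[0,2]$. Hence

$$
\mu:=\mathbb E\sum_kw_k\ge N\int_0^1\frac{dv}{2v+1/N}=\frac N2\ln(1+2N)\ge\frac\Lambda4 .
$$

The $w_k$ are independent and at most $N$, so their sum has variance at most $N\mu$. By Chebyshev's inequality, the sum is below $\mu/2$ with probability at most $16/\ln(eN)$. By Markov's inequality, $\sum_kw_k\mathbf 1\{\xi_k>K\}$ exceeds $\mu/4$ with probability at most $4\delta$. Outside these two events,

$$
\sum_kw_k/\xi_k\ge\mu/(4K)\ge\Lambda/(16K).
$$

This settles the case $\ln(eN)\ge16/\delta$. Otherwise $\Lambda$ is bounded in terms of $\delta$, and the single term $w_1/\xi_1$ is at least $1/(3K)$ with probability at least $1-\delta$. ∎

*(The wardens' gain)* Take $z=A$ and $\xi_k=\sigma_k^2/m$, so that $G\ge m^{-1}\sum_kw_k/\xi_k$. We have

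$$
\sigma_k^2\le\sigma_0^2+P_{\rm f}r_k^{-2}+P_{\rm f}\sum_{j\ne k}|F_j-W_k|^{-2}.
$$

For $j\ne k$, the node $F_j$ is independent of $W_k$. Conditionally on $W_k$, the last sum is therefore $\mathcal O_{\rm p}(\Lambda)$ by (4) and Lemma 1, and $r_k^{-2}=\mathcal O_{\rm p}(m)$. Thus $\xi_k$ satisfies the hypothesis of Lemma 2, and $1/G=\mathcal O_{\rm p}(m/\Lambda)$.

*(Bob's noise)* Take $z=B$. Let $\nu_k$ count the indices $j$ with $F_j=F_k$, and put $\xi_k=\nu_k(1+Nr_k^2)$. Since

$$
|F_k-B|^2\le2(|W_k-B|^2+r_k^2)\le2(1+Nr_k^2)/w_k,
$$

we have

$$
\sigma_{\rm b}^2\ge P_{\rm f}\sum_k\frac1{\nu_k|F_k-B|^2}\ge\frac{P_{\rm f}}2\sum_k\frac{w_k}{\xi_k}.
$$

If $F_j=F_k$, then $r_j$ or $r_k$ is at least $|W_j-W_k|/2$. Therefore

$$
\mathbb E[\nu_k\mid W_k]\le1+N\int_{\mathbb R^2}2e^{-\pi m|y|^2/4}\,dy=1+\frac{8N}m .
$$

Also $\mathbb E[Nr_k^2\mid W_k]=N/(\pi m)$. Since $N=\mathcal O(m)$, Markov's inequality shows that $\xi_k$ satisfies the hypothesis of Lemma 2. Hence $1/\sigma_{\rm b}^2=\mathcal O_{\rm p}(1/\Lambda)$. ∎
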